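# Generalized variations of the fractional Brownian sheet: the functional limit theorems by localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the functional central and non-central limit theorems of Pakkanen and Réveillac for generalized variations of the $d$-parameter fractional Brownian sheet. If one Hurst index is at most the critical value, the variation over a slab is asymptotically a function of the white noise in that slab. Lyapunov's theorem then gives the Gaussian limit, together with its independence of the original sheet. Neither the fourth moment theorem nor the diagram formula is used, and the critical index needs no separate argument. In the remaining case, the Hermite sheet is identified by Fatou's lemma. As an application of the same estimates, we show that both theorems hold for every centered, square integrable variation functional.

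## 1. Introduction

The limit theory for nonlinear functionals of stationary Gaussian fields goes back to Breuer and Major [6], Dobrushin and Major [8] and Taqqu [22]. For the increments of a fractional Brownian motion with Hurst index $H$, and a function $f$ of Hermite rank $q$, it distinguishes three cases.

- (a) If $H<1-\frac1{2q}$, the partial sums have a Brownian limit under the usual normalization.
- (b) If $H=1-\frac1{2q}$, the limit is still Brownian, but the normalization contains a logarithm.
- (c) If $H>1-\frac1{2q}$, the limit is a Hermite process.

A fractional Brownian sheet (fBs) has one Hurst index per coordinate, so several of these cases can occur at once. Réveillac, Stauch and Tudor [21] found, for Hermite variations with two parameters, that a single coordinate of type (a) or (b) forces a Gaussian limit. Pakkanen and Réveillac [19] proved the functional theorems for any number of parameters. Their main result is that the rescaled variations converge, jointly with the sheet, to a multiple of an independent fBs as soon as one coordinate is of type (a) or (b). Otherwise the variations converge in probability to a multiple of a Hermite sheet.

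The proof in [19] has three substantial parts: a case analysis of contractions, which feeds into the fourth moment theorems [18, 20]; a moment bound obtained from diagrams; and a study of the almost everywhere convergence of kernels. Later work offers shortcuts for the first two. Leonenko, Maini, Nourdin and Pistolato [11] used the factorization of contractions to reduce the central limit theorem for separable covariances to one factor. Nourdin and Nualart [16, Section 1] showed, for one parameter, that hypercontractivity gives the moment bound. A proof assembled from these papers still needs the contraction estimates, or the Breuer–Major theorems, in cases (a) and (b). It also needs the multivariate fourth moment theorem and a multiparameter tightness criterion.

Our proof needs none of these. Its main step is Lemma 3.2, whose content is the following. Cut off the part of the driving noise that precedes a given time. The $l$th normalized increment after that time changes by $O(l^{H-1})$ in $L^2$. The effect on a sum of $m$ terms of order $q$ is controlled by
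$$\sum_{l\le m}l^{-q(1-H)},$$
and in both (a) and (b) this is negligible compared with the normalization. Hence the variation is asymptotically a sum of small independent terms, whatever the other Hurst indices are. Apart from textbook facts on multiple Wiener integrals and weak convergence, the only limit theorem we use is Lyapunov's.

Approximation by independent blocks is an old idea, due to Bernstein. For functionals of moving averages, related approximations appear in Ho and Hsing [10] and, in critical regimes, in Xiong, Xu and Yu [24]. Ayache and Tudor [2] split increments of Hermite processes into independent local parts and a negligible remainder. We take the factorization over coordinates from [21, 19, 11] and the use of hypercontractivity from [16]. What we add is the localization estimate and the resulting proof, which covers all the Gaussian cases at once, together with a short identification of the Hermite limit.

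As an application, we remove the assumption of [19] on the Hermite coefficients. For one parameter, functional limit theorems under finite variance were obtained by Mansanarez, Poly and Zheng [13], Milesis and Zheng [14] and Ben Hariz [3]. For the sheet, we adapt a maximal inequality of Volný and Wang [23].

Section 2 states the two theorems. Section 3 proves finite-dimensional convergence and Section 4 completes the proofs. Section 5, which is not needed for the theorems of [19], contains the application.

## 2. Preliminaries and main results

### 2.1. Notation

Fix $d\in\mathbb N$. Products, quotients, powers, integer parts and inequalities of vectors are taken componentwise. We put $\langle s\rangle:=s_1\cdots s_d$ and $(s,t]:=\prod_\nu(s_\nu,t_\nu]$. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, the norm and inner product of $L^2(\mathbb R^k)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_\infty$ is the supremum norm. We set $x_+^a:=0$ for $x\le0$. The letter $C$ denotes constants that do not depend on $n$.

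The Skorohod space $D([0,1]^d)$ is that of [4]. We use only that it is a separable metric space whose metric is dominated by the uniform distance.

### 2.2. The fractional Brownian sheet

Let $\mathscr W$ be a white noise on $\mathbb R^d$, and let $H\in(0,1)^d$. The Mandelbrot–Van Ness kernel [12] is
$$G_\nu(t,u):=\chi_\nu^{-1}\big((t-u)_+^{H_\nu-1/2}-(-u)_+^{H_\nu-1/2}\big),\qquad t,u\in\mathbb R,$$
where $\chi_\nu>0$ is such that $\|G_\nu(1,\cdot)\|=1$. It satisfies
$$\langle G_\nu(s,\cdot),G_\nu(t,\cdot)\rangle=R_{H_\nu}(s,t):=\tfrac12\big(|s|^{2H_\nu}+|t|^{2H_\nu}-|t-s|^{2H_\nu}\big).$$
The fBs with Hurst parameter $H$, introduced in [1], is
$$Z(t):=\int\prod_{\nu=1}^dG_\nu(t_\nu,u_\nu)\,\mathscr W(du).$$
Its covariance is $\prod_\nu R_{H_\nu}(s_\nu,t_\nu)$. We always take continuous versions of this sheet and of the limiting sheets below.

### 2.3. Increments and generalized variations

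Let $m(n)\in\mathbb N^d$ satisfy $\underline m(n):=\min_\nu m_\nu(n)\to\infty$. We may assume $\underline m(n)\ge2$. Write $Z(B)$ for the increment of $Z$ over a rectangle $B$, that is, the alternating sum of its values at the corners. The variables
$$X_i^{(n)}:=\langle m(n)^H\rangle\,Z\Big(\Big(\frac{i-1}{m(n)},\frac i{m(n)}\Big]\Big),\qquad 1\le i\le m(n),$$
are standard Gaussian.

Let $\gamma$ be the standard Gaussian measure and $P_k$ the monic Hermite polynomials. Fix
$$f=\sum_{k\ge q}a_kP_k\in L^2(\gamma),\qquad q\ge1,\quad a_q\ne0,$$
so that $\sum_kk!a_k^2<\infty$. Put $\alpha_\nu:=2q(1-H_\nu)$. Cases (a), (b) and (c) of the introduction are $\alpha_\nu>1$, $\alpha_\nu=1$ and $\alpha_\nu<1$. Define
$$c_\nu(n):=\varphi_\nu(m_\nu(n)),\qquad \varphi_\nu(x):=\begin{cases}x,&\alpha_\nu>1,\\ x\log x,&\alpha_\nu=1,\\ x^{2-\alpha_\nu},&\alpha_\nu<1.\end{cases}$$
The rescaled generalized variation is
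$$\overline U_f^{(n)}(t):=\langle c(n)\rangle^{-1/2}\sum_{1\le i\le\lfloor m(n)t\rfloor}f(X_i^{(n)}),\qquad t\in[0,1]^d.$$

### 2.4. The limit theorems

The hypothesis of [19] is the following.

**Assumption 2.1.** $\sum_{k\ge q}3^{k/2}\sqrt{k!}\,|a_k|<\infty$.

To describe the limits, let
$$r_\nu(j):=\tfrac12\big(|j+1|^{2H_\nu}-2|j|^{2H_\nu}+|j-1|^{2H_\nu}\big),$$
$$\theta_\nu:=\big(H_\nu(2H_\nu-1)\big)^q,\qquad \widetilde H_\nu:=\max\big(\tfrac12,\,1-q(1-H_\nu)\big).$$
For $k\ge q$, set
$$b_\nu^{(k)}:=\begin{cases}\sum_{j\in\mathbb Z}r_\nu(j)^k,&\alpha_\nu>1,\\[2pt] 2\theta_\nu\mathbf 1_{\{k=q\}},&\alpha_\nu=1,\\[2pt] \dfrac{\theta_\nu\mathbf 1_{\{k=q\}}}{\widetilde H_\nu(2\widetilde H_\nu-1)},&\alpha_\nu<1,\end{cases}\qquad\quad \Lambda_{H,f}:=\sum_{k\ge q}k!\,a_k^2\,\langle b^{(k)}\rangle.$$
Lemma 3.1 will show that the numbers $b_\nu^{(k)}$ are nonnegative and bounded in $k$. Thus $\Lambda_{H,f}\in[0,\infty)$.

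**Theorem 2.2 (FCLT; [19, Theorem 2.4]).** *Suppose that Assumption 2.1 holds and $H\in(0,1)^d\setminus(1-\frac1{2q},1)^d$. Then*
$$\big(Z,\overline U_f^{(n)}\big)\xrightarrow{\ \mathscr L\ }\big(Z,\Lambda_{H,f}^{1/2}\widetilde Z\big)\qquad\text{in }D([0,1]^d)^2,$$
*where $\widetilde Z$ is an fBs with Hurst parameter $\widetilde H$, independent of $Z$.*

If all $\alpha_\nu<1$, the Hermite sheet [7] of order $q$ with Hurst parameter $\widetilde H$ is $\widehat Z(t):=I_q(\widehat G_t)$. Here $I_q$ is the $q$-fold Wiener integral with respect to $\mathscr W$, and
$$\widehat G_t(u^{(1)},\dots,u^{(q)}):=\widehat\chi^{-1}\int_{(0,t]}\prod_{\kappa=1}^q\prod_{\nu=1}^d\big(y_\nu-u_\nu^{(\kappa)}\big)_+^{H_\nu-3/2}\,dy.$$
The constant $\widehat\chi>0$ is fixed by $\mathbf E[\widehat Z(1,\dots,1)^2]=1$. The exponent equals the customary $-\frac12-\frac{1-\widetilde H_\nu}q$. For $q=1$ we have $\widehat Z=Z$.

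**Theorem 2.3 (FNCLT; [19, Theorem 2.7]).** *Suppose that Assumption 2.1 holds and $H\in(1-\frac1{2q},1)^d$. Then*
$$\big\|\overline U_f^{(n)}-\operatorname{sgn}(a_q)\Lambda_{H,f}^{1/2}\widehat Z\big\|_\infty\xrightarrow{\ \mathbf P\ }0.$$
*In particular, convergence in probability holds in $D([0,1]^d)$.*

**Remark 2.4.** (1) In [19], the series for $\Lambda_{H,f}$ starts at $\max(q,2)$. This makes no difference in Theorem 2.2, since a term with $k=1$ vanishes there by (3.9). In Theorem 2.3 with $q=1$ that term is needed, and it gives the value $\Lambda_{H,f}=a_1^2$ stated in [19, Remark 2.8].

(2) The factor $\operatorname{sgn}(a_q)$ is missing in [19]. Replacing $f$ by $-f$ shows that it is necessary; compare [11].

## 3. Finite-dimensional convergence

### 3.1. Correlation and localization of increments

In this subsection we fix one coordinate and omit $\nu$ and $n$ from the notation. Thus $H$ and $m$ are scalars, $c=\varphi(m)$, and limits are taken as $m\to\infty$.

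The kernel of the $j$th normalized increment is
$$h_j(u):=m^H\big(G(\tfrac jm,u)-G(\tfrac{j-1}m,u)\big)=m^{1/2}\psi(j-mu),\qquad \psi:=\chi^{-1}\big(x_+^{H-1/2}-(x-1)_+^{H-1/2}\big).$$
The formula for $R_H$ gives $\langle h_j,h_{j'}\rangle=r(j-j')$. In particular, $\|h_j\|=1$ and $|r|\le1$. By Taylor's formula,
$$r(j)=\big(H(2H-1)+o(1)\big)|j|^{2H-2},\qquad |j|\to\infty.\tag{3.1}$$

The function $h_j$ vanishes to the right of $j/m$. Since $|\psi(x)|\le Cx^{H-3/2}$ for $x\ge2$, its left tail satisfies
$$\|h_j\mathbf 1_{(-\infty,s]}\|=\varepsilon(j-ms),\qquad \varepsilon(x):=\Big(\int_x^\infty\psi^2\Big)^{1/2}\le\min\big(1,\,C(1+x)^{H-1}\big)\tag{3.2}$$
for $j\ge ms$ and $x\ge0$.

For an interval $J=(s,t]\subset[0,1]$ and $k\ge q$, define
$$F_k(J):=c^{-1/2}\sum_{j/m\in J}h_j^{\otimes k}\in L^2(\mathbb R^k).$$

**Lemma 3.1 (Correlations).** *If $J$ contains $l$ points of $\mathbb Z/m$, then, with $C$ independent of $k$ and $J$,*
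$$\|F_k(J)\|^2\le\frac1c\sum_{j,j'=1}^l|r(j-j')|^k\le C\frac lm.\tag{3.3}$$
*Moreover, for fixed $k\ge q$ and $s,t\in[0,1]$,*
$$\big\langle F_k((0,s]),F_k((0,t])\big\rangle\to b^{(k)}R_{\widetilde H}(s,t).\tag{3.4}$$

*Proof.* We have $\|F_k(J)\|^2=V(l)/c$, where
$$V(l):=\sum_{j,j'=1}^lr(j-j')^k=\sum_{|j|<l}(l-|j|)r(j)^k.$$
By (3.1), $|r(j)|^k\le|r(j)|^q\le C(1+|j|)^{-\alpha}$. Since $\sum_{|j|<m}(1+|j|)^{-\alpha}\le Cc/m$, we get (3.3).

We claim that $V(l)/\varphi(l)\to b^{(k)}$ as $l\to\infty$. For $\alpha>1$ this is dominated convergence. For $\alpha\le1$, (3.1) gives $r(j)^k=(\theta\mathbf 1_{\{k=q\}}+o(1))|j|^{-\alpha}$. Any fixed number of terms of $V(l)$ contributes $O(l)=o(\varphi(l))$, and
$$2\sum_{j=1}^l(l-j)j^{-\alpha}\sim\begin{cases}2\,l\log l,&\alpha=1,\\[2pt] \dfrac{2\,l^{2-\alpha}}{(1-\alpha)(2-\alpha)}=\dfrac{\varphi(l)}{\widetilde H(2\widetilde H-1)},&\alpha<1.\end{cases}$$
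This proves the claim.

For fixed $J=(s,t]$ with $s<t$, we have $l/m\to t-s$, and so $\varphi(l)/\varphi(m)\to(t-s)^{2\widetilde H}$. Hence $\|F_k(J)\|^2\to b^{(k)}(t-s)^{2\widetilde H}$. Since $F_k((0,t])-F_k((0,s])=F_k(J)$, polarization gives (3.4). ∎

The next lemma is the source of the Gaussian limit.

**Lemma 3.2 (Localization).** *Suppose that $\alpha\ge1$. For fixed $k\ge q$ and $J=(s,t]\subset[0,1]$,*
$$\big\|F_k(J)(1-\mathbf 1_{J^k})\big\|\to0.$$

*Proof.* All sums below run over the indices with $j/m,\,j'/m\in J$. Put $\varepsilon_j:=\varepsilon(j-ms)$. The functions $h_j$ vanish to the right of $t$, so (3.2) and the Cauchy–Schwarz inequality give
$$\langle h_j\mathbf 1_J,h_{j'}\mathbf 1_J\rangle=r(j-j')-e_{jj'},\qquad |e_{jj'}|\le\varepsilon_j\varepsilon_{j'}.$$
Let $\eta>0$. By the binomial formula and Young's inequality, $|x^k-(x-y)^k|\le\eta|x|^k+C_{\eta,k}|y|^k$ for all real $x,y$. Using (3.3), we obtain
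$$\begin{aligned}\big\|F_k(J)(1-\mathbf 1_{J^k})\big\|^2&=\frac1c\sum_{j,j'}\Big(r(j-j')^k-\big(r(j-j')-e_{jj'}\big)^k\Big)\\&\le C\eta+\frac{C_{\eta,k}}c\Big(\sum_j\varepsilon_j^k\Big)^2.\end{aligned}$$
By (3.2),
$$\sum_j\varepsilon_j^k\le\sum_j\varepsilon_j^q\le C\sum_{l=1}^ml^{-\alpha/2}.$$
The last sum is $o(\sqrt m)$ if $\alpha>1$ and $O(\sqrt m)$ if $\alpha=1$. In both cases it is $o(\sqrt c)$. Let $m\to\infty$, and then $\eta\to0$. ∎

### 3.2. Wiener integrals and the Gaussian limit

For a Borel set $A\subset\mathbb R^d$, let $\mathscr G(A)$ be the $\sigma$-algebra generated by the noise in $A$. Disjoint sets give independent $\sigma$-algebras. We use three standard facts about multiple Wiener integrals of symmetric kernels [17, Sections 1.1 and 1.2].

- **(W1)** $I_k$ is linear and centered, and $\mathbf E[I_k(F)I_{k'}(F')]=\mathbf 1_{\{k=k'\}}k!\langle F,F'\rangle$. If $\|h\|=1$, then $I_k(h^{\otimes k})=P_k(I_1(h))$.
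- **(W2)** $\mathbf E[I_k(F)\mid\mathscr G(A)]=I_k(F\mathbf 1_{A^k})$.
- **(W3)** $I_k(F)^2=\sum_{j=0}^kj!\binom kj^2I_{2k-2j}(F\widetilde\otimes_jF)$, where $I_0$ is the identity on constants and the symmetrized contractions satisfy $\|F\widetilde\otimes_jF\|\le\|F\|^2$.

They imply the only case of Nelson's hypercontractivity [15] that we need. Indeed, by (W3), the triangle inequality and the bound $(2j)!\le4^jj!^2$,
$$\|I_k(F)\|_4^2=\|I_k(F)^2\|_2\le k!\|F\|^2\sum_{j=0}^k\binom kj2^{k-j}=3^kk!\|F\|^2.\tag{3.5}$$

We now restore the index $\nu$ and abbreviate $U_n:=\overline U_f^{(n)}$. The dependence of $m$, $h$ and $F$ on $n$ remains implicit. For a rectangle $B=(s,t]=J_1\times\dots\times J_d\subset[0,1]^d$, the increment $U_n(B)$ is the rescaled sum of $f(X_i^{(n)})$ over $i/m\in B$. In particular, $U_n(t)=U_n((0,t])$.

We have $X_i^{(n)}=I_1(h_i)$, where $h_i:=h_{1,i_1}\otimes\dots\otimes h_{d,i_d}$. Grouping the variables by coordinate, (W1) gives
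$$U_n(B)=\sum_{k\ge q}a_kI_k\Big(\bigotimes_{\nu=1}^dF_{\nu,k}(J_\nu)\Big).\tag{3.6}$$

**Lemma 3.3 (Moments).** *Suppose that Assumption 2.1 holds. If $J_\nu$ contains $l_\nu$ points of $\mathbb Z/m_\nu$ for each $\nu$, then, with $C$ independent of $B$,*
$$\mathbf E[U_n(B)^4]\le C\langle l/m\rangle^2.\tag{3.7}$$
*Moreover, for $s,t\in[0,1]^d$,*
$$\mathbf E[U_n(s)U_n(t)]\to\Lambda_{H,f}\prod_{\nu=1}^dR_{\widetilde H_\nu}(s_\nu,t_\nu).\tag{3.8}$$

*Proof.* By (3.6), (3.5) and (3.3),
$$\|U_n(B)\|_4\le C\langle l/m\rangle^{1/2}\sum_k3^{k/2}\sqrt{k!}\,|a_k|.$$
By (W1), the covariance in (3.8) equals
$$\sum_kk!a_k^2\prod_\nu\big\langle F_{\nu,k}((0,s_\nu]),F_{\nu,k}((0,t_\nu])\big\rangle.$$
Apply (3.4) termwise, with domination supplied by (3.3). ∎

**Proposition 3.4 (Finite-dimensional CLT).** *Under the hypotheses of Theorem 2.2, the finite-dimensional laws of $(Z,U_n)$ converge to those of $(Z,\Lambda_{H,f}^{1/2}\widetilde Z)$.*

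*Proof.* After relabelling the coordinates, we may assume $\alpha_1\ge1$. Every finite linear combination of values of $Z$ has the form $I_1(g)$ with $g\in L^2(\mathbb R^d)$. By the Cramér–Wold device, it suffices to prove that
$$T_n:=I_1(g)+\sum_{\kappa=1}^p\lambda_\kappa U_n(t^{(\kappa)})\xrightarrow{\ \mathscr L\ }N(0,\sigma^2)$$
for all $\lambda_\kappa\in\mathbb R$ and $t^{(\kappa)}\in[0,1]^d$, where
$$\sigma^2:=\|g\|^2+\Lambda_{H,f}\operatorname{Var}\Big(\sum_\kappa\lambda_\kappa\widetilde Z(t^{(\kappa)})\Big).$$

*Step 1: the variance.* If $q\ge2$, then $U_n(t)$ is orthogonal to $I_1(g)$. If $q=1$, then $H_1\le\frac12$, and therefore
$$\|F_{1,1}((0,t_1])\|^2=\lfloor m_1t_1\rfloor^{2H_1}/c_1\to0.\tag{3.9}$$
By (3.6) and (3.3), $\mathbf E[I_1(g)U_n(t)]\to0$ in this case too. Together with (3.8), this gives $\mathbf E[T_n^2]\to\sigma^2$.

*Step 2: independent blocks.* For $N\in\mathbb N$, consider the slabs
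$$S_a:=\big(\tfrac{a-1}N,\tfrac aN\big]\times\mathbb R^{d-1},\qquad a=1,\dots,N,$$
and let $S_0$ be the complement of their union. Then $T_n=I_1(g\mathbf 1_{S_0})+\sum_{a=1}^N\xi_a$, where
$$\xi_a:=I_1(g\mathbf 1_{S_a})+\sum_\kappa\lambda_\kappa U_n\big((0,t^{(\kappa)}]\cap S_a\big).$$
Put $\xi_a':=\mathbf E[\xi_a\mid\mathscr G(S_a)]$. The variables $I_1(g\mathbf 1_{S_0}),\xi_1',\dots,\xi_N'$ are centered and independent.

Let $B=J_1\times\dots\times J_d$ be a fixed rectangle in $[0,1]^d\cap S_a$. By (3.6), (W1), (W2) and (3.3),
$$\big\|U_n(B)-\mathbf E[U_n(B)\mid\mathscr G(S_a)]\big\|_2^2\le C\sum_kk!a_k^2\,\big\|F_{1,k}(J_1)(1-\mathbf 1_{J_1^k})\big\|^2.$$
This tends to zero by Lemma 3.2 and dominated convergence. As $I_1(g\mathbf 1_{S_a})$ is $\mathscr G(S_a)$-measurable, it follows that for each fixed $N$,
$$\sum_{a=1}^N\|\xi_a-\xi_a'\|_2\to0.\tag{3.10}$$
We can therefore choose $N=N(n)\to\infty$ so slowly that (3.10) still holds and $N\le m_1(n)$.

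*Step 3: Lyapunov's condition.* Each interval $(\frac{a-1}N,\frac aN]$ contains at most $2m_1/N$ points of $\mathbb Z/m_1$. Conditional expectation is a contraction in $L^4$, so (3.7) yields
$$\sum_{a=1}^N\mathbf E[(\xi_a')^4]\le C\sum_{a=1}^N\big(\|g\mathbf 1_{S_a}\|^4+N^{-2}\big)\le C\Big(\|g\|^2\max_{1\le a\le N}\|g\mathbf 1_{S_a}\|^2+\frac1N\Big)\to0.$$
By Step 1 and (3.10), the variance of $\sum_a\xi_a'$ tends to $\sigma^2-\|g\mathbf 1_{S_0}\|^2$. By Lyapunov's theorem, $\sum_a\xi_a'$ converges in law to the centered Gaussian law with this variance. (If the variance is zero, this is immediate.) Adding the independent Gaussian variable $I_1(g\mathbf 1_{S_0})$ and using (3.10) once more, we obtain $T_n\xrightarrow{\mathscr L}N(0,\sigma^2)$. ∎

### 3.3. The Hermite limit

**Proposition 3.5 (Pointwise NCLT).** *If $H\in(1-\frac1{2q},1)^d$, then for each $t\in[0,1]^d$,*
$$U_n(t)\to\operatorname{sgn}(a_q)\Lambda_{H,f}^{1/2}\widehat Z(t)\qquad\text{in }L^2(\Omega).$$

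*Proof.* Since $b_\nu^{(k)}=0$ for $k>q$, the sum of the terms with $k>q$ in (3.6) tends to zero in $L^2(\Omega)$, by Lemma 3.1 and dominated convergence. It remains to find the limit of each factor $F_{\nu,q}((0,t_\nu])$. We omit $\nu$, and note that $H>\frac12$.

Define the nonnegative functions
$$\phi_y(u):=\partial_yG(y,u)=\chi^{-1}\big(H-\tfrac12\big)(y-u)_+^{H-3/2}.$$
By a change of variables, $\int\phi_y\phi_z\,du$ is a constant multiple of $|y-z|^{2H-2}$ for $y\ne z$. The constant is $H(2H-1)$, because $\int_0^1\phi_y\,dy=G(1,\cdot)$ has norm one. By Tonelli's theorem, the function $\Phi_t:=\int_0^t\phi_y^{\otimes q}\,dy$ satisfies
$$\|\Phi_t\|^2=\theta\int_0^t\!\!\int_0^t|y-z|^{-\alpha}\,dy\,dz=b^{(q)}t^{2\widetilde H}.$$
Write $F:=F_q((0,t])$. By (3.4), $\|F\|^2\to\|\Phi_t\|^2$.

Let $\Delta(y)$ be the interval $(\frac{j-1}m,\frac jm]$ that contains $y$. Since $c^{-1/2}m^{qH}=m^{q-1}$, we have
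$$F=\int_0^{\lfloor mt\rfloor/m}\Big(m\int_{\Delta(y)}\phi_x\,dx\Big)^{\otimes q}dy.$$
Consequently,
$$\langle F,\Phi_t\rangle=\theta\int_0^{\lfloor mt\rfloor/m}\!\!\int_0^t\Big(m\int_{\Delta(y)}|x-z|^{2H-2}\,dx\Big)^q\,dz\,dy.$$
The integrand is nonnegative and tends to $|y-z|^{-\alpha}$ for $y\ne z$. Fatou's lemma gives $\liminf\langle F,\Phi_t\rangle\ge\|\Phi_t\|^2$. Therefore
$$\|F-\Phi_t\|^2=\|F\|^2-2\langle F,\Phi_t\rangle+\|\Phi_t\|^2\to0.$$

Restoring $\nu$, we conclude that $U_n(t)\to a_qI_q(\bigotimes_\nu\Phi_{\nu,t_\nu})$ in $L^2(\Omega)$. The kernel $\bigotimes_\nu\Phi_{\nu,t_\nu}$ equals $\widehat G_t$ times a positive constant that does not depend on $t$. At $t=(1,\dots,1)$ the limit has variance $q!a_q^2\langle b^{(q)}\rangle=\Lambda_{H,f}$, and this identifies the constant. ∎

## 4. Functional convergence

### 4.1. The modulus of continuity

For a function $x$ on $[0,1]^d$, let
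$$w(x,\delta):=\sup\{|x(s)-x(t)|:\ \max_\nu|s_\nu-t_\nu|\le\delta\}.$$
The usual dyadic chaining turns (3.7) into a bound on this modulus.

**Lemma 4.1 (Modulus bound).** *Under Assumption 2.1, for all $n$ and $\delta>0$,*
$$\|w(U_n,\delta)\|_4\le C\big(\delta+\underline m(n)^{-1}\big)^{1/4}.$$

*Proof.* For $p\in\{0,1,\dots\}^d$ with $2^{p_\nu}\le m_\nu$ for all $\nu$, let $\mathscr D_p$ consist of the rectangles
$$\prod_\nu\Big(\frac{i_\nu2^{p_\nu}}{m_\nu},\frac{(i_\nu+1)2^{p_\nu}}{m_\nu}\Big]\subset[0,1]^d,\qquad i\in\mathbb Z^d.$$
Each has volume $v_p:=\prod_\nu(2^{p_\nu}/m_\nu)$, and there are at most $1/v_p$ of them. By (3.7), the variable $M_p:=\max_{B\in\mathscr D_p}|U_n(B)|$ satisfies $\mathbf E[M_p^4]\le Cv_p$.

An interval $(a,b]$ with integer endpoints is the disjoint union of its maximal dyadic subintervals. These have length at least one, and there are at most two of each length. Hence every rectangle $B\subset[0,1]^d$ with corners on the grid and side lengths at most $\delta_1,\dots,\delta_d$ satisfies
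$$|U_n(B)|\le2^d\sum_{p:\ 2^{p_\nu}\le\delta_\nu m_\nu\ \forall\nu}M_p.$$
The right-hand side does not depend on $B$. Summing geometric series, we see that its $L^4$ norm is at most $C(\delta_1\cdots\delta_d)^{1/4}$.

If $s$ and $t$ differ only in the $\nu$th coordinate, and by at most $\delta$, then $|U_n(t)-U_n(s)|=|U_n(B)|$ for such a rectangle with $\delta_\nu=\delta+1/m_\nu$ and all other bounds equal to one. Changing one coordinate at a time proves the lemma. ∎

### 4.2. Proofs of the theorems

We use the standard approximation theorem [5, Theorem 3.2].

**(A)** *Let $Y_n$ and $Y_{n,N}$ be random elements of a separable metric space with metric $\rho$. Suppose that $Y_{n,N}\to Y^N$ in law as $n\to\infty$, that $Y^N\to Y$ in law as $N\to\infty$, and that $\lim_N\limsup_n\mathbf P(\rho(Y_n,Y_{n,N})>\eta)=0$ for every $\eta>0$. Then $Y_n\to Y$ in law.*

Put $\pi_Nx(t):=x(\lfloor Nt\rfloor/N)$. Then $\pi_Nx\in D([0,1]^d)$ is a continuous function of finitely many values of $x$, and $\|x-\pi_Nx\|_\infty\le w(x,1/N)$.

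*Proof of Theorem 2.2.* By Proposition 3.4, for each $N$,
$$(\pi_NZ,\pi_NU_n)\xrightarrow{\ \mathscr L\ }\big(\pi_NZ,\Lambda_{H,f}^{1/2}\pi_N\widetilde Z\big).$$
As $N\to\infty$, we have $\pi_NZ\to Z$ and $\pi_N\widetilde Z\to\widetilde Z$ uniformly, by continuity. Lemma 4.1 gives
$$\limsup_n\mathbf E\big[\|U_n-\pi_NU_n\|_\infty^4\big]\le C/N.$$
Now apply (A). ∎

*Proof of Theorem 2.3.* With $Y:=\operatorname{sgn}(a_q)\Lambda_{H,f}^{1/2}\widehat Z$, we have
$$\|U_n-Y\|_\infty\le w(U_n,1/N)+\|\pi_N(U_n-Y)\|_\infty+w(Y,1/N).$$
For fixed $N$, the middle term tends to zero in probability by Proposition 3.5. Let $n\to\infty$ and then $N\to\infty$, using Lemma 4.1 and the continuity of $Y$. ∎

## 5. Application to square integrable functions

The tail bound (3.2) also makes Assumption 2.1 unnecessary.

**Theorem 5.1.** *Theorems 2.2 and 2.3 hold for every centered $f\in L^2(\gamma)$ of Hermite rank $q\ge1$, without Assumption 2.1.*

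Put $f_K:=\sum_{k=q}^Ka_kP_k$, and fix an integer $K_0\ge q$ with $K_0(1-H_\nu)>1$ for all $\nu$. The following lemma is the maximal inequality of Volný and Wang [23, Section 5] under Hannan's condition [9], adapted to our setting. We include its proof.

**Lemma 5.2 (Maximal inequality).** *For $K\ge K_0$, with $C$ independent of $K$ and $n$,*
$$\Big\|\max_{1\le p\le m}\Big|\sum_{1\le i\le p}(f-f_K)(X_i^{(n)})\Big|\Big\|_2\le C\langle m\rangle^{1/2}\|f-f_K\|_{L^2(\gamma)}.$$

*Proof.* For $i\in\mathbb Z^d$, let $A_{k,i}\subset(\mathbb R^d)^k$ be the set of $(u^{(1)},\dots,u^{(k)})$ whose componentwise maximum lies in $((i-1)/m,\,i/m]$. For fixed $k$, these sets are symmetric and disjoint. For $l\in\{0,1,\dots\}^d$, define
$$D_{i,l}:=\sum_{k>K}a_kI_k\big(h_i^{\otimes k}\mathbf 1_{A_{k,i-l}}\big),\qquad M_l(p):=\sum_{1\le i\le p}D_{i,l}.$$
Since $h_i$ vanishes outside $\{u\le i/m\}$, we have $(f-f_K)(X_i^{(n)})=\sum_lD_{i,l}$ in $L^2(\Omega)$.

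On $A_{k,i-l}$, every $u^{(\kappa)}$ is at most $(i-l)/m$. Thus (W1), (3.2) and $\varepsilon_\nu\le1$ give
$$\|D_{i,l}\|_2\le\|f-f_K\|_{L^2(\gamma)}\prod_\nu\varepsilon_\nu(l_\nu)^{K_0}.$$
For fixed $l$, the variables $D_{i,l}$ are orthogonal.

Let $\mathbf E_\nu^x$ denote conditional expectation given $\mathscr G(\{u:u_\nu\le x\})$. By (W2),
$$M_l(p)=\mathbf E_1^{(p_1-l_1)/m_1}\cdots\mathbf E_d^{(p_d-l_d)/m_d}M_l(m),\qquad 1\le p\le m.$$
These operators preserve positivity, so we may apply Doob's $L^2$ inequality in each coordinate in turn. This gives
$$\big\|\max_p|M_l(p)|\big\|_2\le2^d\|M_l(m)\|_2\le2^d\langle m\rangle^{1/2}\|f-f_K\|_{L^2(\gamma)}\prod_\nu\varepsilon_\nu(l_\nu)^{K_0}.$$
The right-hand side is summable over $l$, by (3.2) and the choice of $K_0$. ∎

*Proof of Theorem 5.1.* For $K\ge K_0$, the polynomial $f_K$ has rank $q$ and leading coefficient $a_q$ in its Hermite expansion, and it satisfies Assumption 2.1. Since $\langle m(n)\rangle\le C\langle c(n)\rangle$, Lemma 5.2 yields
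$$\sup_n\mathbf E\Big[\big\|\overline U_f^{(n)}-\overline U_{f_K}^{(n)}\big\|_\infty^2\Big]\le C\|f-f_K\|_{L^2(\gamma)}^2\xrightarrow[K\to\infty]{}0.$$
Also $\Lambda_{H,f_K}\to\Lambda_{H,f}$. The central limit theorem for $f$ follows from Theorem 2.2 for $f_K$ and (A). The non-central limit theorem follows from Theorem 2.3 for $f_K$ and the triangle inequality. ∎
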